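# Exact distribution of the laminar phase lengths for type-II intermittency in the presence of noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cubic map of type-II intermittency driven by Gaussian noise. We obtain the exact law of the laminar phase length for the map itself, at any criticality parameter and noise intensity and for every reinjection probability. The length is a sum of independent geometric and Bernoulli variables. The reinjection point does not change the geometric variables but only switches them on or off. The known exponential law [Eur. Phys. J. B **62** (2008) 447] is the first term of this sum, and we give its error and the condition for its validity. We also prove that the distribution of the laminar lengths determines the distribution of the reinjection amplitude, and we find the optimal order of accuracy of this reconstruction.

## 1 Introduction

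Intermittency, the alternation of long laminar phases and chaotic bursts, is one of the basic routes to chaos. Its types I–III are distinguished by the way in which a periodic orbit loses stability [1]. Noise modifies the statistics of the laminar phases and produces bursts even where the orbit is still stable. The mean laminar length in this situation has been studied for a long time [2–5].

In many experiments the control parameter cannot be varied, so that only the distribution of the laminar lengths is available. For type-II intermittency this distribution was considered by Koronovskii and Hramov [6]. They took a small negative criticality parameter $\epsilon=-\varepsilon$ and a weak noise of intensity $D$, replaced the map by a Fokker–Planck equation, and assumed that the density decays without changing shape. This gave

$$p(t)=T^{-1}e^{-t/T},\qquad T=(k\varepsilon)^{-1}e^{\varepsilon^2/(2D)},\tag{1}$$

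with an undetermined constant $k$. They concluded that Eq. (1) holds for any reinjection probability.

The related results known to us are of two kinds. The first are asymptotic. They include the exponential limit law for diffusions [7], weak-noise escape rates of maps [8,9], and the spectral theory of metastable random maps [10]. The second are exact but need a special structure. Passage times are sums of independent variables for birth–death and other skip-free chains [11,12] and for one-dimensional diffusions [13], and they are mixtures of such sums for reversible chains [14]. Totally positive chains started from their lowest state are treated in [15,16]. The noisy cubic map is not reversible, it jumps over levels, and it may be reinjected anywhere, so these results do not give its law. The role of the reinjection probability has been studied in [17,18] by a combination of deterministic and approximate methods.

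In this paper we derive the exact law for the map, with no continuum approximation, no small parameter and no restriction on the reinjection (Result 1). The exponential law follows with an error bound of optimal order (Result 2). We then prove that the distribution of the laminar lengths determines the reinjection amplitudes, and we find how accurately it does so (Result 3). Finally, we apply the exact law in the weak-noise region (Result 4).

## 2 Analytical approach

We consider the map

$$x_{n+1}=(1+\epsilon+|x_n|^2)\,Q(x_n)\,x_n+\xi_n,\qquad x_n\in\mathbb R^d.\tag{2}$$

Here $\epsilon>-1$, the matrix $Q(x)$ is orthogonal and measurable in $x$, and the $\xi_n$ are independent Gaussian vectors with zero mean and covariance $DI$, $D>0$. The case $d=1$, $Q=1$ is the cubic map of [5,6]. The case $d=2$ with a rotation $Q$ is the normal form of the subcritical Neimark–Sacker bifurcation, which underlies type-II intermittency. The case $d=1$, $Q=-1$ is the type-III map.

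A laminar phase starts at a point $x_0$ of the region $|x|\le c$. This point is drawn from the reinjection probability $P_{in}$, independently of the subsequent noise. The length of the phase is

$$\tau=\min\{n\ge1:\ |x_n|>c\}.$$

We write $p(n)$ for the distribution of $\tau$ and $T$ for its mean. In [6] the analysis uses $c=\sqrt\varepsilon$ and the simulation uses $c=1$; here $c>0$ is arbitrary. In this section $C$ denotes positive constants that depend only on $\epsilon,D,c,d$.

### 2.1 Probability density

Put $X_n=|x_n|^2/(2D)$ and $\nu=d/2$. Given $x_n$, the variable $2X_{n+1}$ has a noncentral chi-squared distribution that does not involve $Q$. Hence $X_n$ is a Markov chain. From a state $s$ one draws a Poisson number $j$ with mean

$$u=F(s)=s(1+\epsilon+2Ds)^2,$$

and then a gamma variable of shape $j+\nu$. The transition density is

$$\rho(s,t)=e^{-u}w(t)\sum_{j\ge0}\frac{(ut)^j}{j!\,\Gamma(j+\nu)},\qquad w(t)=t^{\nu-1}e^{-t}.\tag{3}$$

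The laminar region is $[0,L]$ with $L=c^2/(2D)$. We set $U=F(L)$ and note that $F'\ge(1+\epsilon)^2>0$. Only the amplitude $|x_0|$ matters, so we regard $P_{in}$ as a measure on $[0,L]$.

We need the determinants of $\rho$. Let $u_i=F(s_i)$ and $V(u)=\prod_{i<j}(u_j-u_i)$. The Cauchy–Binet formula gives an expansion of the kind studied in [19]:

$$\det[\rho(s_i,t_j)]_{i,j=1}^m=\gamma_mV(u)V(t)H_m(u,t)\prod_{i=1}^m e^{-u_i}w(t_i),\tag{4}$$

where

$$\gamma_m=\prod_{j=0}^{m-1}\frac1{j!\,\Gamma(j+\nu)}=e^{-m^2\ln m+O(m^2)},\qquad H_m=\sum_\mu\frac{\chi_\mu(u)\chi_\mu(t)}{(m)_\mu\,(m+\nu-1)_\mu}.$$

The sum runs over partitions with at most $m$ parts, $\chi_\mu$ is the Schur polynomial, and $(a)_\mu=\prod_{(i,j)\in\mu}(a+j-i)$. The series $H_m$ has nonnegative coefficients and constant term 1. Thus $H_m\ge1$, and the determinant (4) is positive for increasing sequences $s_i$ and $t_j$. In other words, $\rho$ is *strictly totally positive*.

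Let $h_\mu$ be the product of the hook lengths of $\mu$. Then $\chi_\mu(1,\dots,1)=(m)_\mu/h_\mu$, and $\sum_{|\mu|=n}h_\mu^{-2}=1/n!$, the sum being over all partitions of $n$ [20]. Since $\nu\ge1/2$, we also have $(m)_\mu\le2^{|\mu|}(m+\nu-1)_\mu$. Hence the part of $H_m$ of degree $n$ in $u$ is at most $(2UL)^n/n!$ at the point $u_i\equiv U$, $t_i\equiv L$. At this point all $m$ derivatives $\partial/\partial u_i$ are equal, so Euler's identity bounds each of them. By monotonicity,

$$1\le H_m\le e^{2UL},\qquad 0\le\frac{\partial H_m}{\partial u_i}\le\frac{2L}{m}e^{2UL}\qquad(u_i\le U,\ t_i\le L).\tag{5}$$

Now introduce the operator $Kg(s)=\int_0^L\rho(s,t)g(t)\,dt$. The probability that a phase started at $s$ is longer than $n$ is $S_n(s)=K^n1(s)$. Fredholm's formulas give

$$\Delta(z)=\det(I-zK)=\sum_{n\ge0}(-z)^n\Delta_n,\qquad \Delta(z)\sum_{n\ge0}S_{n+1}(s)z^n=\sum_{n\ge0}(-z)^nN_n(s).\tag{6}$$

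Here $n!\,\Delta_n$ is the integral of $\det[\rho(t_i,t_j)]$ over $[0,L]^n$. Likewise, $n!\,N_n(s)$ is the integral over $[0,L]^{n+1}$ of the determinant of $\rho$ with rows $s,t_1,\dots,t_n$ and columns $t_0,t_1,\dots,t_n$. By (4) and (5), $\Delta_n>0$ and

$$\Delta_n+|N_n(s)|\le e^{-n^2\ln n+Cn^2},\qquad n\ge1.\tag{7}$$

Consequently $\Delta(z)$ and

$$\Phi(s,z)=\Delta(z)\,\mathbb E_sz^\tau=z\Delta(z)-z(1-z)\sum_{n\ge0}(-z)^nN_n(s)\tag{8}$$

are entire functions of order zero.

### 2.2 Distribution of the laminar phase lengths

The law of $\tau$ is determined by the zeros of $\Delta$ and $\Phi$. We locate them first for a finite chain.

Divide $[0,L]$ into $n\ge2$ equal cells, and take $(L,\infty)$ as cell $n+1$. Let $A_{ij}$ be the probability of passing from the left endpoint of cell $i\le n$ into cell $j\le n+1$. Integrating (4) shows that all minors of $A$ are positive. Write $A=[A'\,|\,a]$, where $a$ is the last column, and define the polynomials

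$$y_i(z)=z\,[\operatorname{adj}(I-zA')\,a]_i\quad(i\le n),\qquad y_{n+1}(z)=\det(I-zA').$$

The generating function of the exit time from cell $i$ is $y_i/y_{n+1}$. The vectors $y=(y_1,\dots,y_{n+1})$ and $y'=(y_1,\dots,y_n)$ satisfy

$$y'=zAy.\tag{9}$$

We use the variation-diminishing theorem [21,22]. Let $S^-(v)$ be the number of sign changes of a vector $v$ with its zeros deleted. Let $S^+(v)$ be the largest number obtainable by assigning signs to the zeros. If all minors of a matrix $B$ are positive and $v\ne0$, then $S^+(Bv)\le S^-(v)$. If equality holds and $Bv\neq0$, then the first component of $Bv$, with the sign assigned to it in $S^+$, has the sign of the first nonzero component of $v$.

Let $z\ne0$ be real. Up to signs, the $y_i$ are the maximal minors of $[I\,|\,0]-zA$. If they all vanished, some row vector $v\ne0$ would satisfy $zvA=(v,0)$. Then $S^+(vA)>S^-(v)$, which is impossible. Thus $y\ne0$. Also $y'\neq0$, by (9) and the positivity of $a$. Applying the theorem to (9), we get

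$$S^+(y')\le S^-(y)\le S^-(y')+1.\tag{10}$$

This has the following consequences.

(a) *The vector $y'$ has no two adjacent zeros, and if $y_i=0$ with $2\le i\le n$, then $y_{i-1}y_{i+1}<0$.* Two adjacent zeros, or an interior zero between entries of equal sign, would give $S^+(y')\ge S^-(y')+2$. If $y_n=0$, then $S^+(y')\ge S^-(y')+1$, and (10) forces a sign change between $y_{n-1}$ and $y_{n+1}$.

(b) *For $z>0$ we have $y_1\ne0$.* Otherwise equality would hold throughout (10). The sign assigned to $(Ay)_1$ would then be opposite to that of $y_2$, contrary to the theorem.

(c) *For $z<0$ we have $y_{n+1}\ne0$,* because the principal minors of $A'$ are positive.

So $y_1,\dots,y_{n+1}$ behaves as a Sturm sequence. For small $z>0$ all its terms are positive. For small $z<0$ all but the last are negative. The coefficients of $z^n$ form a nonzero vector in the kernel of $A$. Such a vector is proportional to the signed maximal minors of $A$, so it alternates strictly. Therefore every $y_i$ has degree $n$, and $y$ alternates for large $|z|$.

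For $z>0$, let $\ell_i(z)$ be the number of sign changes in $y_1,\dots,y_i$. By (a) and (b), it changes only at zeros of $y_i$, and by at most one at each of them. It goes from $0$ to $i-1$. Hence $y_i$ has at least $i-1$ positive zeros.

For $z<0$ and $i\le n$, let $r_i(z)$ be the number of sign changes in $y_i,\dots,y_{n+1}$. By (a) and (c), it too changes only at zeros of $y_i$, by at most one. It goes from $1$ to $n+1-i$ as $z\to-\infty$. Hence $y_i$ has at least $n-i$ negative zeros.

Together with the zero at the origin for $i\le n$, this exhausts the degree. All zeros are therefore real, and each nonzero one raises the corresponding count by one. Thus $\ell_i(z)$ is the number of zeros of $y_i$ in $(0,z)$, and $r_i(z)-1$ is the number in $(z,0)$. Clearly $\ell_i\le\ell_{i+1}$ and $r_i\ge r_{i+1}$. So, as $i$ increases, the $k$th positive zero moves towards the origin and the $j$th negative zero moves away from it. Missing zeros are placed at infinity.

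Now let $n\to\infty$. The finite chain corresponds to replacing the first argument of $\rho$ by the left endpoint of its cell. Its series (6) converge termwise to those of $\rho$ and obey the same bound (7). Hence $y_{n+1}\to\Delta$ and $y_{i(s)}\to\Phi(s,\cdot)$ locally uniformly, where $i(s)$ is the cell containing $s$. By Hurwitz's theorem the limits have only real zeros, and the orderings persist. Since the limits have order zero, Hadamard's theorem gives

$$\Delta(z)=\prod_{k\ge1}(1-\lambda_kz),\qquad \Phi(s,z)=\mathbb P_s(\tau=1)\,z\prod_{k\ge1}\bigl(1-\alpha_k(s)z\bigr)\prod_{j\ge1}\bigl(1+\beta_j(s)z\bigr).\tag{11}$$

The three sequences are nonnegative, nonincreasing and summable. Moreover,

$$0=\alpha_k(0)\le\alpha_k(s)\le\alpha_k(s')\le\lambda_k,\qquad \beta_j(s)\ge\beta_j(s')\qquad(s\le s').$$

The $\lambda_k$ are the nonzero eigenvalues of $K$. There are infinitely many because $\Delta$ is not a polynomial, and $\lambda_1\le\max S_1<1$.

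Define

$$q_k(s)=1-\frac{\alpha_k(s)(1-\lambda_k)}{\lambda_k(1-\alpha_k(s))},\qquad b_j(s)=\frac{\beta_j(s)}{1+\beta_j(s)}.$$

These numbers lie in $[0,1]$, and

$$\frac{(1-\lambda_k)(1-\alpha_kz)}{(1-\alpha_k)(1-\lambda_kz)}=1-q_k+q_k\frac{1-\lambda_k}{1-\lambda_kz}.$$

Dividing the two products in (11) and normalizing at $z=1$, we arrive at the law.

**Result 1.** *For all $\epsilon>-1$, $D>0$, $c>0$ and $d\ge1$, and for every reinjection probability,*

$$\sum_{n\ge1}p(n)z^n=z\int\prod_{k\ge1}\Bigl(1-q_k(s)+q_k(s)\frac{1-\lambda_k}{1-\lambda_kz}\Bigr)\prod_{j\ge1}\bigl(1-b_j(s)+b_j(s)z\bigr)\,P_{in}(ds).\tag{12}$$

*Equivalently, for reinjection at $s$ the laminar length has the law of*

$$\tau=1+\sum_{k\ge1}\sigma_kG_k+\sum_{j\ge1}\zeta_j,\tag{13}$$

*where all the variables are independent. The $G_k$ are geometric, $\mathbb P(G_k=n)=(1-\lambda_k)\lambda_k^n$ for $n\ge0$, and do not depend on $s$. The $\sigma_k$ and $\zeta_j$ are Bernoulli with means $q_k(s)$ and $b_j(s)$. These means are nonincreasing in $s$, and $q_k(0)=1$. In particular, the mean length*

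$$T(s)=1+\sum_k q_k(s)\frac{\lambda_k}{1-\lambda_k}+\sum_jb_j(s)$$

*is nonincreasing in $s$.*

All parameters of this law are given by the zeros of the explicit series (6) and (8). For $s=0$ the law is a Pólya frequency sequence, in agreement with the theory of totally positive chains [15,16]. For general $s$, Eq. (13) is the counterpart for maps of Kent's decomposition for diffusions [13], in which the Bernoulli terms $\zeta_j$ are absent. The Sturm property (a) takes the place of the continuity of paths.

Let us now extract the exponential law. Put

$$T_*=\frac1{1-\lambda_1},\qquad p_*(n)=(1-\lambda_1)\lambda_1^{n-1},\qquad q=\int q_1\,dP_{in},\qquad \theta=\frac{T(0)-T_*}{T_*}.$$

By the Perron–Frobenius theorem for positive kernels, there is a probability measure $\pi$ with $\pi K=\lambda_1\pi$, the quasi-stationary distribution. Reinjection with $P_{in}=\pi$ gives exactly $p=p_*$.

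Generate the Bernoulli variables in (13) from the same uniform random numbers for all $s$, and draw $s$ from $P_{in}$. Then

$$\tau=1+\sigma_1G_1+R,\qquad 0\le R\le R_0,$$

where $R_0$ is the value of the remainder $R$ for $s=0$. The variable $G_1$ is independent of $(\sigma_1,R)$, the variable $R_0$ is independent of $\sigma_1$, and $\mathbb ER_0=\theta T_*$. Let $p_{sh}$ be the law of $\tau$ given $\sigma_1=0$. Its mean is at most $1+\theta T_*$.

Write $\|\cdot\|$ for the total variation distance. Shifting $p_*$ by $r$ steps changes it by $1-\lambda_1^r\le r/T_*$ in this distance. So $p$ is within $q\theta$ of $qp_*+(1-q)p_{sh}$.

For a bound in the other direction, take $n=\lceil\sqrt\theta\,T_*\rceil$. Markov's inequality gives $\mathbb P(\tau\le n)\ge(1-q)(1-\sqrt\theta)$. Under $p_*$ the same event has probability at most $\sqrt\theta+1/T_*$.

Finally, let $s=0$, $\theta\le1$ and $T_*\ge2$, and take $n=\lceil T_*\rceil$. Then $\lambda_1^n\ge1/8$. Each summand of $R_0$ has variance at most $T_*$ times its mean, so $\mathbb ER_0^2\le2T_*\mathbb ER_0$. Hence

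$$\mathbb P_0(\tau>n)-\lambda_1^n=\lambda_1^n\,\mathbb E\bigl[\lambda_1^{-\min(R_0,n)}-1\bigr]\ge\frac{\mathbb E\min(R_0,n)}{8T_*}\ge\frac{\mathbb E[R_0-R_0^2/(4n)]}{8T_*}\ge\frac\theta{16}.$$

**Result 2.** *For every reinjection probability,*

$$\|p-qp_*-(1-q)p_{sh}\|\le q\theta,\qquad |T/T_*-q|\le\theta+1/T_*,\tag{14}$$

$$1-q-2\sqrt\theta-1/T_*\le\|p-p_*\|\le1-q+\theta.\tag{15}$$

*For reinjection at the fixed point, $\theta/16\le\|p-p_*\|\le\theta$ whenever $\theta\le1$ and $T_*\ge2$.*

Thus, when $\theta\to0$ and $T_*\to\infty$, the exponential law $p_*$ holds if and only if $q\to1$. The idea of splitting a passage time into a transient and an exactly exponential part goes back to work on quasi-stationary times [14,23].

### 2.3 Role of the reinjection probability

We now ask how much of $P_{in}$ is retained in $p$. For two reinjection probabilities $P,P'$ we use the Wasserstein distance between the amplitudes,

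$$W(P,P')=\sup_h\Bigl|\int h(|x|)\,d(P-P')\Bigr|,$$

where $h$ runs over functions on $[0,c]$ with Lipschitz constant 1 and $h(0)=0$.

Let $p_n(s)=\mathbb P_s(\tau=n)$. We shall approximate $h$ by a combination of $p_2,\dots,p_{m+1}$ and bound the coefficients. For polynomial moments this strategy is standard (see, e.g., [24]). Our task is to carry it out for the functions $p_n$, which are not known in closed form.

**Determinants.** For a set $J$ of $r$ positive integers and for $s_1<\dots<s_r$ in $[0,L]$, let $\omega_J(s)=\det[p_j(s_i)]$, with the columns in decreasing order of $j\in J$. Put $\omega_\emptyset=1$. We have $p_{n+1}=Kp_n$ and $p_1(s)=\int_L^\infty\rho(s,t)\,dt$. As in [15], the composition formula for determinants gives

$$\omega_{J+1}(s)=\int_{t_1<\dots<t_r<L}\det[\rho(s_i,t_j)]\,\omega_J(t)\,dt,\tag{16}$$

$$\omega_{(J+1)\cup\{1\}}(s)=\int_{t_1<\dots<t_r<L<t_{r+1}}\det[\rho(s_i,t_j)]\,\omega_J(t_1,\dots,t_r)\,dt.\tag{17}$$

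Hence all $\omega_J$ are positive, and both operations preserve inequalities between them. Write $\omega_m=\omega_{\{1,\dots,m\}}$ and $\omega'_m=\omega_{\{2,\dots,m+1\}}$. Put $Z_0=1$ and

$$Z_m=\int_{t_1<\dots<t_m<L}V(t)\,\omega_m(t)\prod_iw(t_i)\,dt.$$

From (4), (5) and (16),

$$e^{-Cm}\gamma_mV(u)Z_m\le\omega'_m(s)\le C\gamma_mV(u)Z_m.\tag{18}$$

In (17), restrict the last variable to $[L+1,L+2]$ and use $H_m\ge1$. This gives

$$\omega_m(s)\ge e^{-Cm}\gamma_mV(u)Z_{m-1}.\tag{19}$$

Insert (19) into $Z_m$, and restrict the $t_i$ to $m$ intervals of length $L/(4m)$ in $[L/2,L]$, separated by gaps of the same length. Since $F'$ is bounded below and $\prod_{i<j\le m}[(j-i)/m]\ge e^{-Cm^2}$, we obtain the first inequality in

$$e^{-Cm^2}\gamma_mZ_{m-1}\le Z_m\le e^{Cm^2}Z_{m-1}.\tag{20}$$

For the second, expand $\omega_m$ along the column $p_1\le1$ and apply (18) to the minors $\omega'_{m-1}$.

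Equations (18)–(20) imply $\omega'_r\le e^{Cr^2}\omega_r$ for every $r$. Take $r=m-j$, apply (17) to both sides $j-1$ times, and then apply (16) once. We find

$$\omega_{\{2,\dots,m+1\}\setminus\{j+1\}}\le e^{Cm^2}\omega'_{m-1},\qquad 1\le j\le m.\tag{21}$$

**Interpolation.** Let $\bar u_1<\dots<\bar u_m$ be the zeros of the Chebyshev polynomial of degree $m$ on $[0,U]$, and let $\bar s_i=F^{-1}(\bar u_i)$. Let $l_i(u)$ be the Lagrange polynomials for these nodes. The Chebyshev polynomial on $[-1,1]$ is bounded by 1, and its derivative has modulus at least $m$ at each zero. Therefore

$$\prod_{j\ne i}|\bar u_i-\bar u_j|\ge(U/4)^{m-1},\qquad |(u-\bar u_i)\,l_i(u)|\le\frac U{2m}\quad(0\le u\le U).\tag{22}$$

Let $g_i(s)$ be the determinant $\omega'_m(\bar s)$ with $\bar s_i$ replaced by $s$, divided by $\omega'_m(\bar s)$. It is a combination of $p_2,\dots,p_{m+1}$. By (21), (18), (22) and (20), its coefficients are bounded in modulus by

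$$e^{Cm^2}\frac{\gamma_{m-1}Z_{m-1}}{\gamma_mZ_m}\le e^{Cm^2}\frac{\gamma_{m-1}}{\gamma_m^2}\le e^{m^2\ln m+Cm^2}.\tag{23}$$

On the other hand, (4) and (16) give

$$g_i(s)=e^{\bar u_i-u}\,l_i(u)\,\frac{\bar H_i(u)}{\bar H_i(\bar u_i)},\qquad u=F(s).$$

Here $\bar H_i(u)$ is the average over $t$ of $H_m(\bar u_1,\dots,u,\dots,\bar u_m;t)$ with the positive weight that defines $Z_m$. By (5), the last factor differs from 1 by at most $C|u-\bar u_i|/m$. With (22), this gives

$$|e^{-\bar u_i}g_i(s)-e^{-u}l_i(u)|\le C/m^2.$$

Summing over the $m$ nodes, we obtain for every polynomial $\Pi$ of degree less than $m$

$$\Bigl|\sum_i\Pi(\bar u_i)e^{-\bar u_i}g_i(s)-e^{-u}\Pi(u)\Bigr|\le\frac Cm\max_{[0,U]}|\Pi|.\tag{24}$$

Put $u=U\sin^2(\phi/2)$. The amplitude $|x|$ is a Lipschitz function of $\sqrt u$, so $e^uh(|x|)$ is an even periodic function of $\phi$ with Lipschitz constant at most $C$. By Jackson's theorem it is within $C/m$ of an even trigonometric polynomial of degree less than $m$, which is a polynomial $\Pi(u)$. Combining this with (23) and (24) yields

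$$W(P,P')\le\frac Cm+e^{m^2\ln m+Cm^2}\max_{n\le m+1}|p(n)-p'(n)|,\qquad m\ge2,\tag{25}$$

where $p,p'$ are the corresponding distributions of the laminar lengths.

**Optimality.** Take $m+2$ equally spaced amplitudes in $[0,c]$. They carry a nonzero signed measure that annihilates the $m+1$ functions $S_0=1,S_1,\dots,S_m$. After normalization it equals $P-P'$, where $P$ and $P'$ are probability measures with disjoint supports. Hence $W(P,P')\ge c/(m+1)$.

By (6), this measure also annihilates $N_0,\dots,N_{m-1}$. By (11), the Taylor coefficients of $1/\Delta(z)$ are nonnegative and sum to $1/\Delta(1)$. Using (6), (7) and $p_n=S_{n-1}-S_n$, we get

$$\sum_n|p(n)-p'(n)|\le\frac4{\Delta(1)}\sum_{n\ge m}\max_s|N_n(s)|\le e^{-m^2\ln m+Cm^2}.\tag{26}$$

For small $\delta>0$ put

$$m_\delta=\sqrt{\frac{\ln(1/\delta)}{\ln\ln(1/\delta)}}.$$

Suppose that $\sum_n|p(n)-p'(n)|\le\delta$. With $m=\lfloor m_\delta\rfloor$, the last term of (25) is at most $\delta^{1/2-o(1)}$. With $m=\lceil2m_\delta\rceil$, the right side of (26) is less than $\delta$.

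The same inequalities apply to a sample of $N$ independent phases. The empirical frequencies differ from $p$ by at most $N^{-1/2}$ in expected maximum norm. Choose the reinjection probability that best fits the first $m+1$ frequencies, and use (25) with $\delta=N^{-1/2}$. Its expected error is at most $C/m_\delta$. Conversely, for the pair in (26) with $\delta=1/N$, the laws of the two samples are within $1/2$ in total variation. Any estimator therefore errs by at least $W(P,P')/2$, with probability at least $1/4$, for one member of the pair.

**Result 3.** *Fix $\epsilon,D,c,d$. The distribution of the laminar lengths determines the distribution of the reinjection amplitude uniquely. For all small $\delta$,*

$$\frac1{Cm_\delta}\le\sup\Bigl\{W(P,P'):\ \sum_n|p(n)-p'(n)|\le\delta\Bigr\}\le\frac C{m_\delta}.\tag{27}$$

*The smallest worst-case expected error in $W$ attainable from $N$ independent laminar phases is of order $\sqrt{\ln\ln N/\ln N}$.*

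In particular, $p$ is exactly geometric only for $P_{in}=\pi$. Indeed, the ratio $\rho(s,t)/\rho(s',t)$ is bounded on the laminar region, so $S_n(s)$ is comparable to $\int S_n\,d\pi=\lambda_1^n$. A geometric $p$ must therefore equal $p_*$, and uniqueness applies.

Uniqueness of the initial law is known for Brownian passage times [25]. Equation (27) gives uniqueness for the nonlinear map together with the optimal stability. It also explains why the dependence on the reinjection was not seen in [6]: by (26), fine details of $P_{in}$ leave an extremely small trace in $p$.

## 3 Weak-noise results

We now estimate $\theta$ and $q_1$ in the region for which Eq. (1) was proposed. Let

$$\epsilon=-\varepsilon,\qquad 0<\varepsilon\le\eta=10^{-3},\qquad \sqrt\varepsilon\le c\le1,\qquad M=\frac{\varepsilon^2}{2D},$$

with $M$ large. The boundary $|x|=\sqrt\varepsilon$ of the basin of attraction corresponds to $s_b=M/\varepsilon$. We use the coordinate $r=s/s_b=|x|^2/\varepsilon$ and fix a margin $a\in(0,\eta]$. In this section the positive constants $C,\kappa$ and the required size of $M$ depend only on $d$ and $a$.

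The function $v(s)=1-F(s)/s$ is decreasing. It satisfies $\varepsilon(1-r)\le v\le2\varepsilon(1-r)$ for $r\le1$, and $v\le-2\varepsilon(r-1)$ for $r\ge1$. Put

$$Y_-(s)=\exp\Bigl(\frac12\int_0^{\min(s,s_b)}v\Bigr),\qquad Y_+(s)=\exp\Bigl(\frac12\int_{s_b}^{\max(s,s_b)}v\Bigr).$$

Both logarithms are concave and so lie below their tangents. From (3), $\mathbb E_se^{yX_1}=(1-y)^{-\nu}e^{yF(s)/(1-y)}$ for $y<1$. Taking $y=v/2$ gives

$$\mathbb E_sY_\pm(X_1)\le Y_\pm(s)\,(1-v/2)^{-\nu}\exp\Bigl(-\frac{v^2s}{4-2v}\Bigr),\tag{28}$$

with the upper sign for $r\ge1$ and the lower sign for $r\le1$. For $r\ge1$ the factor multiplying $Y_+$ is at most 1. For $r\le1$ the factor multiplying $Y_-$ is at most $e^{v(\nu-vs/4)}$, and $vs\ge Mr(1-r)$.

**The time $T_*$.** Let $g=\max\{Y_-(s_b/2)-Y_-,0\}$, and note that $Y_-(s_b/2)\ge e^{3M/16}$. Consider a point with $r\le1/2$. If $vs\ge4\nu$, then $Kg\ge g$ by (28). Otherwise $Mr\le8\nu$ and $Y_-\le e^{8\nu}$, so $Kg\ge g-C\varepsilon$ and $g\ge e^{3M/16}-e^{8\nu}$. Thus $Kg\ge(1-C\varepsilon e^{-3M/16})g$ everywhere. Integrating against $\pi$ gives

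$$T(0)\ge T_*\ge(C\varepsilon)^{-1}e^{3M/16}.\tag{29}$$

**Comparison with the linear map.** Since $F(s)\ge(1-\varepsilon)^2s$, the chain $X_n$ stochastically dominates the chain obtained from $x_{n+1}=(1-\varepsilon)x_n+\xi_n$. A standard Gaussian variable exceeds $y\ge0$ with probability at least $C^{-1}e^{-y^2}$. We use this in two ways.

After $\lceil1/\varepsilon\rceil$ steps, each coordinate of the linear map has variance at least $\varepsilon/(5M)$. So from any point the chain is then above $r=\eta$ with probability at least $C^{-1}e^{-5\eta M}$. Repeating the attempt and using the monotonicity of $T(s)$, we get

$$T(0)\le C\varepsilon^{-1}e^{5\eta M}+T(\eta s_b).\tag{30}$$

After $\lceil\eta/\varepsilon\rceil$ steps from a point with $r\ge1-2\eta$, the variance is at least $\eta\varepsilon/(4M)$ and the mean has modulus at least $(1-4\eta)\sqrt\varepsilon$. A displacement by $5\eta\sqrt\varepsilon$ takes the point to $r\ge1+2\eta$. Hence

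$$\mathbb P_s\bigl(X_{\lceil\eta/\varepsilon\rceil}\ge(1+2\eta)s_b\bigr)\ge C^{-1}e^{-M/10}\qquad(r\ge1-2\eta).\tag{31}$$

**Reinjection inside the basin.** For large $M$, $Y_-(X_n)$ is a supermartingale as long as $\eta<r<1-a$. Starting from $r\le1-2a$, the chain therefore reaches $r\ge1-a$ before $r\le\eta$ with probability at most $e^{-3a^2M/4}$. So $T(s)\ge(1-e^{-3a^2M/4})\,T(\eta s_b)$. By (29) and (30),

$$T(s)\ge(1-Ce^{-\kappa M})\,T(0)\qquad(r\le1-2a).\tag{32}$$

**Reinjection outside the basin.** Start from a point of the laminar region with $r\ge1+2a$. Let $\tau'$ be the first time at which $X_n>L$ or $r<1+a$. The supermartingale $Y_+(X_n)$ shows that the second alternative has probability at most $e^{-3a^2M/2}$.

To bound $\tau'$, use the identity

$$\frac1y=\frac1{\bar y}-\frac{y-\bar y}{\bar y^2}+\frac{(y-\bar y)^2}{\bar y^2y}$$

with $y=X_1+s_b\ge s_b$ and $\bar y=\mathbb E_sy$. The variable $X_1$ has mean $F+\nu$ and variance $2F+\nu$. Hence $\mathbb E_s(X_1+s_b)^{-1}\le(1+2/s_b)/(F+s_b)$. For $r\ge1+a$ in the laminar region we have $2\varepsilon(r-1)s\le F-s\le3s$. Therefore, for $M\ge4/a$,

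$$\frac1{s+s_b}-\mathbb E_s\frac1{X_1+s_b}\ge\frac{\varepsilon(r-1-2/M)}{5rs_b}\ge\frac{a\varepsilon}{20s_b}.$$

Since $0<(s+s_b)^{-1}\le1/s_b$, optional stopping gives $\mathbb E_s\tau'\le20/(a\varepsilon)$. Consequently,

$$T(s)\le\frac{20}{a\varepsilon}+e^{-3a^2M/2}\,T(0),\qquad \mathbb P_s\Bigl(\tau\le\frac{80}{a\varepsilon}\Bigr)\ge\frac12\qquad(r\ge1+2a).\tag{33}$$

**The parameter $\theta$.** Take $a=\eta$. By (31) and (33), a phase started at $r\ge1-2\eta$ ends within $C/\varepsilon$ steps with probability at least $C^{-1}e^{-M/10}$. A phase started from $\pi$ does so with probability at most $C/(\varepsilon T_*)\le Ce^{-3M/16}$. Hence $\pi(r\ge1-2\eta)\le Ce^{-\kappa M}$. Integrating (32) against $\pi$ gives $T_*\ge(1-Ce^{-\kappa M})T(0)$.

It remains to convert (32) and (33) into bounds on $q_1$. This is done by the second inequality of (14), applied to reinjection at a single point.

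**Result 4.** *Uniformly in $0<\varepsilon\le10^{-3}$ and $\sqrt\varepsilon\le c\le1$, for large $M=\varepsilon^2/(2D)$,*

$$\theta+1/T_*\le Ce^{-\kappa M},$$

*and for every reinjection probability*

$$P_{in}\bigl(|x|^2\le(1-2a)\varepsilon\bigr)-Ce^{-\kappa M}\le q\le P_{in}\bigl(|x|^2<(1+2a)\varepsilon\bigr)+Ce^{-\kappa M}.\tag{34}$$

If the reinjection lies in $|x|^2\le(1-2a)\varepsilon$, then (14) and (15) show that $\|p-p_*\|$ and $|T/T_*-1|$ are exponentially small in $M$. This proves, for the map, the exponential form in Eq. (1) and its insensitivity to such reinjection.

The extension to arbitrary reinjection over the laminar region fails. Take a power law $P_{in}(|x|\le y)=(y/c)^\alpha$ with $\alpha>0$, as in [17], and keep $c$ fixed. Let $\varepsilon\to0$ with $M/\ln(1/\varepsilon)\to\infty$. Since $a$ is arbitrary, (14), (15) and (34) give

$$\frac T{T_*}\sim\Bigl(\frac{\sqrt\varepsilon}c\Bigr)^{\alpha},\qquad \|p-p_*\|\to1.\tag{35}$$

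The mean length thus acquires a power of $\varepsilon$ that is set by the reinjection.

We do not derive the weak-noise asymptotics of $T_*$ itself, for which we refer to the calculations in [8,9]. Note also that the parameters of the map simulated in [6], $\varepsilon=10^{-3}$ and $D=10^{-6}$, give $M=1/2$. They lie outside the weak-noise region, whereas Results 1–3 apply to them without change.

## 4 Conclusion

We have obtained the exact distribution of the laminar phase lengths for the standard map of type-II intermittency with Gaussian noise, on both sides of the bifurcation and at any noise intensity. Three conclusions follow. (i) The laminar length is the sum (13) of independent variables, in which the reinjection point only controls the Bernoulli factors. (ii) The exponential law is the first term of this sum. At weak noise it describes a fraction $q$ of the phases, essentially those reinjected into the basin of the fixed point, and the mean length is $qT_*$ up to the error in (14). (iii) Different distributions of the reinjection amplitude always give different distributions of the laminar lengths. They can be recovered from $N$ phases with an error of order $\sqrt{\ln\ln N/\ln N}$, and no better in the worst case.

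The proofs use the total positivity of the amplitude dynamics, and so cover the type-III map and the planar normal form with isotropic noise as well. Anisotropic and coloured noise are not covered and remain to be studied.
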